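\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title[$\lambda$-hypersurfaces with arbitrary fundamental group]
{Compact embedded $\lambda$-hypersurfaces with arbitrary fundamental group}
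\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a compact embedded $\lambda$-hypersurface in a Euclidean space, and of a compact embedded hypersurface of constant mean curvature in a round sphere. The main step shows that every closed manifold, multiplied by suitable spheres, is an embedded minimal submanifold of a round sphere, and hence a self-shrinker.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X:\Sigma\to\R^{n+1}$ be a compact embedded hypersurface enclosing a domain $\Omega$. Denote by $\nu$ the inward unit normal and by $H$ the sum of the principal curvatures with respect to $\nu$. Following Cheng and Wei \cite{CW1}, one calls $\Sigma$ a {\it $\lambda$-hypersurface} if
\begin{equation}\label{eq:lambda}
\langle X,\nu\rangle+H=\lambda
\end{equation}
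for a constant $\lambda$. They were led to this equation by the weighted volume-preserving mean curvature flow. It is also the Euler--Lagrange equation of
\begin{equation}\label{eq:functional}
\int_\Sigma e^{-\frac{|X|^2}{2}}d\mu-\lambda\int_\Omega e^{-\frac{|X|^2}{2}}dX,
\end{equation}
so its solutions are the critical points of the Gaussian isoperimetric problem \cite{MR}.

\begin{remark}\label{rem:shrinker}
For $\lambda=0$, \eqref{eq:lambda} is the self-shrinker equation of mean curvature flow. In arbitrary codimension it reads $\mathbf H+X^\perp=0$. Every $k$-dimensional minimal submanifold of the centered sphere of radius $\sqrt k$ is a self-shrinker.
\end{remark}

\begin{example}
A centered sphere of radius $r$ satisfies \eqref{eq:lambda} with $\lambda=\frac nr-r$.
\end{example}

\begin{example}
The $\lambda$-torus of Cheng and Wei \cite{CW2} is an embedded solution diffeomorphic to $S^1\times S^{n-1}$. It exists for all $n\geq2$ and $\lambda>0$, and is the counterpart of Angenent's self-shrinker \cite{A}.
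\end{example}

\noindent
Thus Alexandrov's theorem has no analogue for \eqref{eq:lambda}, and one would like to know which topologies a compact embedded $\lambda$-hypersurface can have. Ross \cite{Ro} found examples of type $S^1\times S^k\times S^k$. Cheng, Lai and Wei \cite{CLW1,CLW2,CLW3} found non-round spheres and further tori. Lai and Wei \cite{LW}, extending Riedler's work \cite{Ri} on $\lambda=0$, obtained the product of a circle with any isoparametric hypersurface with equal multiplicities. For $\lambda=0$, gluing has produced surfaces of high genus \cite{Mo,KM} and connected sums of copies of $S^1\times S^2$ \cite{KZ}.

The same question for minimal submanifolds of round spheres is classical. Lawson \cite{La} realized all orientable closed surfaces, and Hsiang \cite{Hs} treated compact homogeneous spaces. Links of complex cones give many more examples, and further topological types were found recently in \cite{Ko,W,Z1,Z2}. To our knowledge, all known constructions, in either setting, give special classes of fundamental groups.

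We show that there is no restriction on the fundamental group, and that every closed manifold takes part in the topology of some example.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected smooth manifold. There exist a sphere bundle $\widehat M\to M$, a product of spheres $\Pi$, and a set $Z\subset(0,\infty)$ of finite Lebesgue measure, such that for every $\lambda\in(0,\infty)\setminus Z$ there is an embedded $\lambda$-hypersurface
$$
X:\widehat M\times\Pi\to\R^{n+1},\qquad n=\dim(\widehat M\times\Pi).
$$
The fiber of $\widehat M$ and the factors of $\Pi$ have dimension at least $3$. The bundle has a section, and it is trivial if $M$ is stably parallelizable.

The same statement holds for embedded hypersurfaces of constant mean curvature $\lambda$ in the unit sphere $S^{n+1}$.
\end{theorem}

\noindent
These hypersurfaces are tubes around the submanifolds given by our second theorem.

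\begin{theorem}\label{thm:minimal}
For every closed connected smooth manifold $M$, there is a product $\Pi$ of spheres of dimension at least $3$ such that $M\times\Pi$ admits a minimal embedding in a round sphere. In particular, $M\times\Pi$ is diffeomorphic to a compact embedded self-shrinker.
\end{theorem}

\begin{corollary}\label{cor:groups}
Every finitely presented group is the fundamental group, and every connected finite simplicial complex is a retract, of each of the following:
\begin{enumerate}
\item a compact embedded $\lambda$-hypersurface in a Euclidean space;
\item a compact embedded hypersurface of constant mean curvature in a round sphere;
\item a compact embedded minimal submanifold of a round sphere;
\item a compact embedded self-shrinker.
\end{enumerate}
\end{corollary}

\begin{remark}
The dimensions depend on $M$ and are large, and so is the codimension in Theorem \ref{thm:minimal}. Our set $Z$ contains an interval $(0,\lambda_0)$. We do not know whether self-shrinkers of codimension one can have arbitrary fundamental group.
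\end{remark}

\noindent
The proof begins with the reduction of Hsiang and Lawson \cite{HL}: an invariant submanifold is minimal when its profile is critical for the volume weighted by the volume of the orbits. For recent uses of weighted profiles, see \cite{Z1,Z2}. Products of round spheres lead to weights that are maximal on intersections of simultaneously diagonal quadrics. Such intersections also underlie the Lagrangian examples of Mironov and Panov \cite{MP}, and their topology is special.

The new ingredient is to let some factors $S^3$ carry left-invariant metrics. This produces quadrics that are not simultaneously diagonal and that perform the operation $t\mapsto t^2$. As in the universality theorem for linkages \cite{KaM}, one nonlinear operation suffices to encode any real algebraic set, and hence any closed manifold \cite{T}.

We then make two singular perturbations. The first turns the maximum set of the weight into a minimal profile, and the second turns a thin tube into a $\lambda$-hypersurface. Both meet resonances. We avoid them by the method of Malchiodi and Montenegro \cite{MM}, which Mahmoudi, Mazzeo and Pacard \cite{MMP} applied to tubes of constant mean curvature. Section 5 proves a weighted and equivariant form of the theorem of \cite{MMP}.

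\section{Equations of invariant minimal submanifolds in spheres}

\noindent
Fix integers $b\geq1$, $N\geq3$, $1\leq r\leq3b+1$ and $p_0,\dots,p_r\geq3$. On the plane $D=\{y\in\R^3:y_1+y_2+y_3=0\}$, put
$$
a_1=\sqrt8\,(y_2-y_3),\qquad a_2=\sqrt8\,(y_3-y_1),\qquad a_3=\sqrt8\,(y_1-y_2).
$$
Then $a_1+a_2+a_3=0$ and $a_1^2+a_2^2+a_3^2=24|y|^2$. Let $U'=(D\oplus\R^3)^b\oplus\R$ and $U=\R\oplus U'$. We write
$$
u=(u_0,u'),\qquad u'=\bigl((y_g,v_{g1},v_{g2},s_g)_{1\leq g\leq b},\,v_*\bigr),\qquad y_g\in D.
$$

\begin{definition}
The $4b+2$ entries $u_0,y_g,v_{g1},v_{g2},s_g,v_*$ are the {\it blocks} $u_j$ of $u$. A quadratic form is {\it diagonal} if it is a linear combination of the $|u_j|^2$. We denote by $U_+\subset U$ and $U'_+\subset U'$ the open sets on which all scalar blocks and all $a_1(y_g)$ are positive.
\end{definition}

\noindent
For each $g$ we define
\begin{equation}\label{eq:ell}
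\begin{cases}
\ell_{g1}=a_1(y_g)^2+4v_{g2}^2+s_g^2,\\
\ell_{g2}=a_2(y_g)^2+4v_{g1}^2+s_g^2,\\
\ell_{g3}=a_3(y_g)^2+4v_{g1}^2+4v_{g2}^2+s_g^2.
\end{cases}
\end{equation}
These three forms are not diagonal, but their sum is.

Regard $S^3$ as the group of unit quaternions, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the imaginary units. Put $\mathbf e_i(z)=z\mathbf e_iz^{-1}\in\operatorname{Im}\HH=\R^3$. Let
$$
\Pi=(S^3)^{bN}\times S^{p_0}\times\dots\times S^{p_r},
$$
with points $\omega=\bigl((z_{gl})_{g\leq b,\,l\leq N},\theta_0,\dots,\theta_r\bigr)$. To each block we attach a vector $\Phi_j(u_j,z)$:
$$
\begin{array}{lll}
u_0: & u_0\bigotimes_{g=1}^b N^{-1/2}(z_{gl})_{l\leq N} & \in(\HH^N)^{\otimes b},\\[1mm]
s_g: & s_g\,N^{-1/2}(z_{gl})_{l\leq N} & \in\HH^N,\\[1mm]
v_{gi}: & v_{gi}\,N^{-1/2}\bigl(\mathbf e_i(z_{gl})\bigr)_{l\leq N} & \in(\R^3)^N,\\[1mm]
y_g: & N^{-1/2}\bigl(\sum_{i=1}^3y_{gi}\,\mathbf e_i(z_{gl})\otimes\mathbf e_i(z_{gl})\bigr)_{l\leq N} & \in(\operatorname{Sym}^2_0\R^3)^N,\\[1mm]
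v_*: & v_* & \in\R.
\end{array}
$$
Tensor products are over $\R$, and $\operatorname{Sym}^2_0$ denotes traceless symmetric tensors. Each $\Phi_j$ is a linear isometric function of $u_j$.

Choose integers $d_{\alpha j}\geq1$. Let $Y_{\alpha j}$ be the standard $SO(p_\alpha+1)$-equivariant map from $S^{p_\alpha}$ to the unit sphere of the space of spherical harmonics of degree $d_{\alpha j}$ (see \cite{dCW}). It multiplies the metric by
$$
\mu_{\alpha j}=d_{\alpha j}(d_{\alpha j}+p_\alpha-1)/p_\alpha.
$$
Moreover, $Y_{\alpha j}(\theta)=\pm Y_{\alpha j}(\theta')$ implies $\theta'=\pm\theta$. Indeed, $\langle Y_{\alpha j}(\theta),Y_{\alpha j}(\theta')\rangle$ is a normalized Gegenbauer polynomial in $\langle\theta,\theta'\rangle$, whose absolute value is less than $1$ on $(-1,1)$. We define
\begin{equation}\label{eq:F}
F:U\times\Pi\to E,\qquad
F(u,\omega)=\bigoplus_j\Phi_j(u_j,z)\otimes Y_{0j}(\theta_0)\otimes\dots\otimes Y_{rj}(\theta_r),
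\end{equation}
where $E$ is the orthogonal sum of the corresponding tensor products. Then $|F(u,\omega)|=|u|$.

Let $Q_8=\{\pm1,\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3\}$, and define characters $\chi_i$ of $Q_8$ by $h\mathbf e_ih^{-1}=\chi_i(h)\mathbf e_i$. An element $(k,h)$ of $S^3\times Q_8$ acts
\begin{itemize}
\item on $S^3$ and on $\HH$ by $z\mapsto kzh^{-1}$;
\item on a copy of $\R^3$ attached to $v_{gi}$ by $v\mapsto\chi_i(h)kvk^{-1}$;
\item on $\operatorname{Sym}^2_0\R^3$ through the rotation $v\mapsto kvk^{-1}$.
\end{itemize}
We take one copy of $S^3\times Q_8$ for each pair $(g,l)$, and for each $g$ we also permute the indices $l$. This gives a compact group
$$
G=\bigl((S^3\times Q_8)^N\rtimes\mathfrak S_N\bigr)^b\times\prod_{\alpha=0}^rSO(p_\alpha+1),
$$
which acts transitively on $\Pi$ and orthogonally on $E$. Every map $F(u,\cdot)$ is equivariant. Fix $o\in\Pi$ with all $z_{gl}=1$. Its stabilizer is
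$$
G_o=(Q_8^N\rtimes\mathfrak S_N)^b\times\prod_\alpha SO(p_\alpha),
$$
where $Q_8$ is embedded as $\{(h,h)\}$. We identify $U$ with the subspace $F(U,o)$ of $E$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The subspace of $E$ fixed by $G_o$ is $U$.
\item The metric induced by $F$ on $U_+\times\Pi$ is
\begin{equation}\label{eq:metric}
|du|^2+\frac1N\sum_{g,l,i}\bigl(u_0^2+\ell_{gi}(u')\bigr)\vartheta_{gli}^2+\sum_{\alpha}\Bigl(\sum_j\mu_{\alpha j}|u_j|^2\Bigr)|d\theta_\alpha|^2,
\end{equation}
where $z_{gl}^{-1}dz_{gl}=\sum_i\vartheta_{gli}\mathbf e_i$.
\item One can prescribe the parities of the $d_{\alpha j}$ so that $F$ is injective on $U_+\times\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fixed spaces of $Q_8$ in the three representations above are $\R\cdot1$, $\R\mathbf e_i$ and the traceless diagonal tensors. The permutations make the $N$ entries equal. The group $SO(p_\alpha)$ fixes exactly one line of spherical harmonics of each degree. Finally, the fixed space of a product group in a tensor product of representations of its factors is the tensor product of the fixed spaces.

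(2) Under $Q_8^{bN}\times\prod SO(p_\alpha)$, the space $T_o\Pi$ splits into the lines dual to the $\vartheta_{gli}$ and the spaces $\R^{p_\alpha}$. These representations are irreducible, nontrivial and pairwise inequivalent. Hence they are orthogonal to each other and to $U$ in the induced metric.

Along the vector field $z\mathbf e_1$ on $S^3$, the derivative of $z$ has length $1$. The derivatives of $\mathbf e_1(z),\mathbf e_2(z),\mathbf e_3(z)$ are $0$, $2\mathbf e_3(z)$, $-2\mathbf e_2(z)$. The derivative of $\sum y_i\mathbf e_i\otimes\mathbf e_i$ is therefore $2(y_2-y_3)(\mathbf e_2\otimes\mathbf e_3+\mathbf e_3\otimes\mathbf e_2)$, of squared length $a_1(y)^2$. Permuting the indices cyclically gives \eqref{eq:metric}.

(3) Let $\Gamma=\{\pm1\}^b\times\{\pm1\}^{r+1}$ act on $\Pi$. The $g$-th sign multiplies $z_{g1},\dots,z_{gN}$, and the remaining signs multiply $\theta_0,\dots,\theta_r$. Then $F(u,\gamma\omega)=F(\gamma u,\omega)$, where $\gamma$ acts on each block by a sign. The $g$-th generator reverses $u_0$ and $s_g$. The generator belonging to $\theta_\alpha$ reverses the blocks with $d_{\alpha j}$ odd.

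The first $b$ sign patterns are linearly independent over $\mathbb Z/2$, and $b+r+1\leq4b+2$. So we can choose the parities to make the action of $\Gamma$ on $U$ faithful.

Suppose that $F(u,\omega)=F(\tilde u,\tilde\omega)$ with $u,\tilde u\in U_+$. The components belonging to the block $u_0$ are equal nonzero decomposable tensors, so their unit factors agree up to sign. Thus $\tilde\omega=\gamma\omega$ for some $\gamma\in\Gamma$, and $u=\gamma\tilde u$. Since both points lie in $U_+$, the element $\gamma$ reverses no block. Hence $\gamma=1$.
\end{proof}

\noindent
From now on the parities are chosen in this way. Let $S(U)$ and $S(E)$ denote the unit spheres. For positive definite diagonal forms $P_0,\dots,P_r$ on $U$, put
\begin{equation}\label{eq:W}
W(u)=\prod_{g,i}\bigl(u_0^2+\ell_{gi}(u')\bigr)^{N/2}\prod_{\alpha=0}^rP_\alpha(u)^{p_\alpha/2}.
\end{equation}

\begin{lemma}\label{lem:reduction}
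Suppose that each $P_\alpha$ is a positive multiple of $\sum_j\mu_{\alpha j}|u_j|^2$. Let $M'\subset S(U)\cap U_+$ be a closed embedded submanifold that is critical in $S(U)$ for the weighted volume $\int_{M'}W$. Then $K=F(M'\times\Pi)$ is an embedded minimal submanifold of $S(E)$. If the second variation of the weighted volume at $M'$ is nondegenerate, then $K$ has no nonzero $G$-invariant Jacobi field.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:F}, $F$ embeds $M'\times\Pi$, and the volume of $K$ is a constant multiple of $\int_{M'}W$. Along $M'$, a $G$-invariant normal field of $K$ is fixed by $G_o$, so it takes values in $U$. Thus the invariant normal fields of $K$ in $S(E)$ correspond exactly to the normal fields of $M'$ in $S(U)$. The mean curvature vector of $K$ is invariant and $L^2$-orthogonal to all invariant normal fields, so it vanishes. Under the same correspondence the two second variations agree up to a constant factor.
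\end{proof}

\noindent
We next describe an arbitrary manifold by the forms \eqref{eq:ell}. A system of equations is {\it clean along} a submanifold if it holds there and, at each point of the submanifold, the common kernel of the differentials is the tangent space.

\begin{lemma}\label{lem:quadrics}
Let $M$ be a closed connected smooth manifold. For some $b$ and some $r\leq3b+1$, there are diagonal forms $\ell_1,\dots,\ell_r$ on $U'$, constants $\gamma>0$ and $\gamma_1,\dots,\gamma_r$, and an embedding $M\subset U'_+$ along which the system
\begin{equation}\label{eq:system}
\ell_{gi}(x)=\gamma\quad(1\leq g\leq b,\ 1\leq i\leq3),\qquad\ell_\alpha(x)=\gamma_\alpha\quad(1\leq\alpha\leq r)
\end{equation}
is clean. The last equation is $|x|^2=1$.
\end{lemma}

\begin{proof}
By the Nash--Tognoli theorem (\cite{T}, \cite[Chapter 14]{BCR}), $M$ is diffeomorphic to a nonsingular real algebraic subset of a Euclidean space. Generators $f_1,\dots,f_e$ of its ideal form a clean system along it.

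Choose $c$ with $2^c\geq\max\deg f_i$. By polarization, the $f_i$ are linear combinations of finitely many powers $h_\beta^{2^c}$ of affine functions $h_\beta$. Introduce new variables through
$$
w_{\beta,0}=h_\beta,\qquad w_{\beta,j+1}=w_{\beta,j}^2\quad(0\leq j<c).
$$
These equations cut out a graph transversally, and on it each $f_i$ is linear in the $w_{\beta,c}$. After a dilation, we obtain an embedding $M\subset(-\frac12,\frac12)^b$ with a clean system of equations of the form
\begin{equation}\label{eq:normalform}
\sum_{g=1}^b(c_gt_g^2+c_g't_g)=c''.
\end{equation}
Discarding linearly dependent equations leaves at most $2b$ of them.

Fix $g$ and drop it from the notation. Put
$$
A_1=4-4v_2^2-s^2,\qquad A_2=4-4v_1^2-s^2,\qquad A_3=4-4v_1^2-4v_2^2-s^2.
$$
The equation $\ell_i=4$ reads $a_i^2=A_i$. Where $a_1,v_1,v_2,s>0$, the functions $a_1,a_3,A_1,A_2,A_3$ are coordinates. In this region the four equations
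\begin{equation}\label{eq:gadget}
a_1^2=A_1,\qquad a_2^2=A_2,\qquad a_3^2=A_3,\qquad A_1=1
\end{equation}
have independent differentials, because $a_1\neq0$. For $|t|<\frac12$ they are solved by the curve
$$
a_1=1,\quad a_3=t,\quad a_2=-1-t,\quad 4v_1^2=1-t^2,\quad 4v_2^2=1+2t,\quad s^2=2-2t.
$$
On this curve
\begin{equation}\label{eq:square}
t=\tfrac12(4v_2^2-1),\qquad t^2=1-4v_1^2.
\end{equation}
Thus both $t$ and $t^2$ are diagonal forms up to additive constants.

Impose \eqref{eq:gadget} for every $g$, and rewrite \eqref{eq:normalform} by means of \eqref{eq:square}. Finally, impose $|x|^2=C$ with $C$ large, which determines $v_*>0$ transversally. The resulting system is clean along a copy of $M$ in $U'_+$. Apart from $\ell_{gi}=4$, it contains at most $b+2b+1$ equations, and each of them prescribes the value of a diagonal form. A dilation makes $C=1$.
\end{proof}

\section{An estimate on resonant parameters}

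\noindent
The linearized operators in Sections 4 and 5 acquire more and more negative eigenvalues as a parameter $\e$ tends to $0$. They are therefore singular for infinitely many $\e$. Following the idea of \cite{MM,MMP}, we show that they have a polynomial spectral gap for most $\e$, and that such a gap is enough.

Let $\cH$ be a closed subspace of the $H^1$ sections of a vector bundle over a closed manifold of dimension at most $n$, or a direct sum of two such spaces. Denote the $L^2$ norm by $|\cdot|$. Let $\|\cdot\|_0\geq|\cdot|$ be an inner product norm and $\fb$ a nonnegative symmetric form on $\cH$. Put
$$
\|\psi\|_\e^2=\|\psi\|_0^2+\e^2\fb(\psi,\psi),
$$
and assume that $\|\cdot\|_1$ is equivalent to the $H^1$ norm. Let $\fa$ be a symmetric form and $\sigma:\cH\to\cH$ a linear map, both bounded for $\|\cdot\|_0$. Assume that $\sigma$ preserves $\fb$ and that
\begin{equation}\label{eq:sign}
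\fa(\psi,\psi)\geq c\|\psi\|_0^2-C|\psi|^2,\qquad\fa(\psi,\sigma\psi)\geq c\|\psi\|_0^2
\end{equation}
for some $c,C>0$. Eigenvalues of forms are taken with respect to $L^2$.

\begin{lemma}\label{lem:gap}
There are $\eta_0\in(0,1)$ and $C_0$, depending only on these data, with the following property. Let $0<\e_1\leq\frac12$, let $I\subset[\e_1,2\e_1]$ be a compact interval, and let $Q_\e=\fa+\e^2\fb+R_\e$, $\e\in I$, be a real-analytic family of bounded symmetric forms on $\cH$ with
\begin{equation}\label{eq:R}
|R_\e(\psi,\psi)|+\e|\partial_\e R_\e(\psi,\psi)|\leq\eta_0\|\psi\|_\e^2.
\end{equation}
Then, for $0<\tau\leq\eta_0$, the set of $\e\in I$ for which $Q_\e$ has an eigenvalue in $[-\tau,\tau]$ has measure at most $C_0\tau\e_1^{1-n}$.
\end{lemma}

\begin{proof}
For small $\eta_0$ we have
$$
Q_\e(\psi,\psi)\geq c\|\psi\|_\e^2-C|\psi|^2\geq c\,\e_1^2\|\psi\|_{H^1}^2-C|\psi|^2,
$$
where the constants may change from one occurrence to the next. So $Q_\e$ has discrete spectrum $\mu_1(\e)\leq\mu_2(\e)\leq\cdots$. By the min-max principle and Weyl's law, $\mu_j>1$ on $I$ whenever $j>C\e_1^{-n}$.

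Let $\psi$ be an eigenvector with $|\psi|=1$ and eigenvalue in $[-\eta_0,\eta_0]$. Testing the eigenvalue equation with $\sigma\psi$ gives
$$
c\|\psi\|_0^2\leq\fa(\psi,\sigma\psi)\leq\e^2\fb(\psi,\psi)+C\eta_0\|\psi\|_\e^2.
$$
For small $\eta_0$, it follows that $\e^2\fb(\psi,\psi)\geq c_1\|\psi\|_\e^2$ with $c_1>0$ independent of $\eta_0$. Taking $\eta_0\leq c_1$, we get
$$
\e\,\partial_\e Q_\e(\psi,\psi)\geq(2c_1-\eta_0)\|\psi\|_\e^2\geq c_1.
$$
By analytic perturbation theory \cite[Chapter VII, \S4]{Ka}, each $\mu_j$ is continuous and piecewise analytic, and $\mu_j'=\partial_\e Q_\e(\psi,\psi)$ for a unit eigenvector $\psi$. Thus $\mu_j'\geq c_1/(2\e_1)$ wherever $|\mu_j|\leq\eta_0$. The set $\{|\mu_j|\leq\tau\}$ is therefore empty or an interval of length at most $4\tau\e_1/c_1$. Summing over $j\leq C\e_1^{-n}$ proves the lemma.
\end{proof}

\noindent
Next, let $\e$ range over a set of positive numbers accumulating at $0$. Let $\cE_\e$ be the Euler--Lagrange operators of first order Lagrangians for sections of a fixed bundle over a closed $n$-manifold. We assume that the Lagrangians and each of their derivatives are bounded, uniformly in $\e$, on a fixed neighborhood of the zero $1$-jet. Fix an integer $s>\frac n2+1$.

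\begin{lemma}\label{lem:newton}
Let $p>0$ and $j_0>2(p+2s+4)$. Suppose that $v_\e\to0$ in $C^\infty$ and $\|\cE_\e(v_\e)\|_{H^s}=O(\e^{j_0})$. Suppose also that the linearization $L_\e$ of $\cE_\e$ at $v_\e$ is strongly elliptic with constant at least $c\e^2$ and has no eigenvalue in $[-\e^p,\e^p]$. Then, for all sufficiently small $\e$, there is a smooth $v$ with
$$
\cE_\e(v)=0,\qquad\|v-v_\e\|_{C^2}=O(\e^{j_0/2}),
$$
and the linearization at $v$ is invertible. If a compact group preserves all the data, the same holds with hypotheses and conclusion restricted to invariant sections.
\end{lemma}

\begin{proof}
Integration by parts gives $\|\psi\|_{H^1}\leq C\e^{-2}(\|L_\e\psi\|_{H^{-1}}+\|\psi\|_{L^2})$. Apply this to the derivatives of $\psi$ of order $j$. The commutators have order $j+1$ and uniformly bounded coefficients, so
$$
\|\psi\|_{H^{j+1}}\leq C\e^{-2}\bigl(\|L_\e\psi\|_{H^{j-1}}+\|\psi\|_{H^j}\bigr).
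$$
Since $L_\e$ is self-adjoint, $\|\psi\|_{L^2}\leq\e^{-p}\|L_\e\psi\|_{L^2}$. Hence $L_\e^{-1}:H^s\to H^{s+2}$ has norm at most $C\e^{-P}$, where $P=p+2s+4$.

As $H^s$ is an algebra, the map $\cE_\e:H^{s+2}\to H^s$ has uniformly bounded second derivative near $0$. Since $j_0>2P$, the map $\psi\mapsto\psi-L_\e^{-1}\cE_\e(v_\e+\psi)$ is a contraction of a ball of radius $C\e^{j_0-P}$ in $H^{s+2}$. Its fixed point gives $v$, which is smooth by elliptic regularity. The linearization at $v$ differs from $L_\e$ by $O(\e^{j_0-P})=o(\e^P)$, so it is invertible. Every step preserves invariance.
\end{proof}

\noindent
In both applications, $p$ depends only on the dimension. We can therefore fix $j_0$ first and let $\e$ tend to $0$ afterwards.

\section{A nondegenerate minimal embedding of $M\times\Pi$}

\begin{proposition}\label{prop:core}
Let $M$ be a closed connected manifold of dimension $m\geq1$. The data of Section 2 can be chosen so that $S(E)$ contains a $G$-invariant embedded minimal submanifold $K$, diffeomorphic to $M\times\Pi$, with the following properties. Here $k=\dim K$.
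\begin{enumerate}
\item $K$ has no nonzero $G$-invariant Jacobi field in $S(E)$.
\item $2k$ is not an eigenvalue of $-\Delta_K$ on $G$-invariant functions.
\item $\dim E\geq2k+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $M$ in $U'_+$ as in Lemma \ref{lem:quadrics}. We first allow the forms $P_\alpha$ in \eqref{eq:W} to have arbitrary positive coefficients. The degrees $d_{\alpha j}$ are chosen at the end.

\vskip1mm\noindent
{\it Step 1. The weight.} For $0<\delta\leq\frac12$, put
$$
P_{gi}=\frac{u_0^2+\ell_{gi}(u')}{1-\delta^2+\delta^2\gamma},\qquad
P_\alpha=|u|^2+\kappa\bigl(\ell_\alpha(u')-\delta^2\gamma_\alpha|u|^2\bigr)\quad(1\leq\alpha\leq r),
$$
and define $P_0$ by
\begin{equation}\label{eq:balance}
r_0(P_0-|u|^2)+\sum_{\alpha=1}^r(P_\alpha-|u|^2)+\sum_{g,i}(P_{gi}-|u|^2)=0.
\end{equation}
The form $P_0$ is diagonal because $\sum_i\ell_{gi}$ is. Fix $\kappa>0$ small and then an integer $r_0$ large, so that $P_0,\dots,P_r$ are positive definite for all these $\delta$. Take $p_0=r_0N$ and $p_1=\dots=p_r=N$. Then
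$$
k=m+(3b+r+r_0)N.
$$

On $S(U)$ we use the coordinates $u=(\sqrt{1-\delta^2|x|^2},\,\delta x)$, with $x\in U'$ near $M$. The round metric is $\delta^2g_\delta$, where
$$
g_\delta=|dx|^2+\frac{\delta^2\langle x,dx\rangle^2}{1-\delta^2|x|^2}.
$$
Since $|x|=1$ on $M$, the restriction of $g_\delta$ to $M$ does not depend on $\delta$. In these coordinates $P_{gi}=1+\delta^2e_{gi}$ and $P_\alpha=1+\delta^2e_\alpha$, where
$$
e_{gi}=\frac{\ell_{gi}(x)-\gamma-(|x|^2-1)}{1-\delta^2+\delta^2\gamma},\qquad
e_\alpha=\kappa(\ell_\alpha(x)-\gamma_\alpha)\quad(\alpha\geq1),
$$
and $e_0$ is determined by \eqref{eq:balance}.

Let $\sum_e$ denote the sum over all these functions, with $e_0$ counted $r_0$ times. Then \eqref{eq:balance} says that $\sum_ee=0$. Consequently, up to a constant factor,
\begin{equation}\label{eq:Wexp}
W=\exp(-\e^{-2}f_\delta),\qquad\e=\frac1{\sqrt N\,\delta^2},\qquad
f_\delta=\sum_e\frac{\delta^2e-\log(1+\delta^2e)}{2\delta^4}.
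\end{equation}
The function $f_\delta(x)$ is real-analytic in $(\delta^2,x)$, also at $\delta=0$, where $f_0=\frac14\sum_ee^2$. It vanishes on $M$ together with its gradient. Let $B_\delta$ be its Hessian on the Euclidean normal bundle of $M$ in $U'$. Since \eqref{eq:system} is clean and contains the equation $|x|^2=1$, the form $B_0$ is positive definite. Hence so is $B_\delta$ for small $\delta$.

\vskip1mm\noindent
{\it Step 2. Approximate solutions.} For the moment, regard $\e$ and $\delta^2$ as independent small parameters. For a normal section $\varphi$, the differential of $x\mapsto x+\e\varphi(x)$ has tangential part $I-\e A_\varphi$, where $A$ is the shape operator of $M$, and normal part $\e\nabla\varphi$. Up to a constant, the weighted volume of this graph is thus
$$
\cA(\varphi)=\int_M\cL(\e,\delta^2,x,\varphi,\e\nabla\varphi).
$$
Because $f_\delta$ and $df_\delta$ vanish on $M$, the Lagrangian $\cL$ is regular at $\e=0$. It is smooth in $x$ and real-analytic in its other arguments, and
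\begin{equation}\label{eq:L0}
\begin{aligned}
\cL(0,\delta^2,x,\varphi,0)&=e^{-\frac12B_\delta(\varphi,\varphi)},\\
\cL(0,0,x,\varphi,T)&=e^{-\frac12B_0(\varphi,\varphi)}\sqrt{\det(I+T^{t}T)}.
\end{aligned}
\end{equation}
The Euler--Lagrange operator therefore has the form
$$
\cE(\varphi)=-e^{-\frac12B_\delta(\varphi,\varphi)}B_\delta\varphi+O(\e).
$$
Insert $\varphi_\e=\sum_{j=1}^{j_0}\e^j\varphi_j$. The coefficient of $\e^j$ is $-B_\delta\varphi_j$ plus an expression in $\varphi_1,\dots,\varphi_{j-1}$ and their derivatives. So, for any given $j_0$, we can find successively smooth sections $\varphi_j$, analytic in $\delta^2$, such that $\cE(\varphi_\e)=O(\e^{j_0})$ in $C^\infty$.

\vskip1mm\noindent
{\it Step 3. Choice of the parameters.} For small $\e_1$, fix the integer $N=\lceil\e_1^{-4}\rceil$. Let $\e$ vary in $[\e_1,2\e_1]$ and determine $\delta$ from \eqref{eq:Wexp}. Then $\delta^2\leq\e_1$ and $\e\partial_\e\delta^2=-\delta^2$.

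Let $Q_\e$ be the second variation of $\cA$ at $\varphi_\e$. Its integrand is a quadratic form in $(\psi,\e\nabla\psi)$ whose coefficients are analytic in $(\e,\delta^2)$. By \eqref{eq:L0},
$$
Q_\e(\psi,\psi)=-\int_MB_0(\psi,\psi)+\e^2\int_M|\nabla\psi|^2+R_\e(\psi,\psi),
$$
where \eqref{eq:R} holds with $C\e_1$ in place of $\eta_0$. Here $\|\cdot\|_0$ is the $L^2$ norm, and \eqref{eq:sign} holds with $\sigma=-1$. Put $\tau=\e_1^{2m+1}$. By Lemma \ref{lem:gap}, the values of $\e$ for which $Q_\e$ has an eigenvalue in $[-\tau,\tau]$ occupy a fraction $O(\tau\e_1^{-m})=o(1)$ of the interval.

To obtain (2), we use the lemma once more. Let $h_\e$ and $W_\e$ be the pull-backs of $g_\delta$ and of the weight \eqref{eq:Wexp} under $x\mapsto x+\e\varphi_\e(x)$. For functions $\psi$ on $M$, put
\begin{equation}\label{eq:radial}
\widetilde Q(\psi,\psi)=\int_M\bigl(\tilde\e^2|\nabla\psi|_{h_\e}^2-\psi^2\bigr)W_\e\,d\mu_{h_\e},\qquad
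\tilde\e^2=\frac1{2k\delta^2}=\frac{\e\sqrt N}{2k}.
\end{equation}
The new parameter $\tilde\e$ ranges over an interval $[\tilde\e_1,\sqrt2\,\tilde\e_1]$, with $\tilde\e_1$ comparable to $\e_1^{3/2}$, and $\tilde\e\partial_{\tilde\e}=2\e\partial_\e$. The pair $(h_\e,W_\e)$ differs from $(|dx|^2,1)$ by $O(\e_1)$, and its derivative under $\e\partial_\e$ is $O(\e_1)$. So Lemma \ref{lem:gap} applies in the parameter $\tilde\e$. It shows that $\widetilde Q$ has an eigenvalue in $[-\tau,\tau]$ only for a fraction $O(\tau\tilde\e_1^{-m})=o(1)$ of the parameters.

Hence, for every small $\e_1$, we can choose $\e\in[\e_1,2\e_1]$ such that neither $Q_\e$ nor $\widetilde Q$ has an eigenvalue in $[-\tau,\tau]$.

\vskip1mm\noindent
{\it Step 4. The exact solution.} Apply Lemma \ref{lem:newton} with $p=2m+2$, where $j_0$ was fixed beforehand as that lemma requires. For small $\e_1$ we obtain a nondegenerate critical submanifold $M'\subset S(U)\cap U_+$, diffeomorphic to $M$.

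Replacing $\varphi_\e$ by the exact solution changes the metric and the weight in \eqref{eq:radial} by $O(\e^{j_0/2})=o(\tau)$. By the min-max principle, the eigenvalues near $0$ move by $o(\tau)$. So the form \eqref{eq:radial} associated with $M'$ is nondegenerate too.

Now keep $N$, $\delta$ and $\e$ fixed. By the implicit function theorem, $M'$ persists under small changes of the coefficients of $P_0,\dots,P_r$, and both nondegeneracy properties persist with it. For each $\alpha$, the rays spanned by the vectors $(\mu_{\alpha j})_j$ are dense in the positive orthant, even if the $d_{\alpha j}$ have prescribed parities and exceed any given bound. We may thus assume that the hypothesis of Lemma \ref{lem:reduction} holds. We may also assume (3), because $k$ does not depend on the degrees.

Lemma \ref{lem:reduction} now gives $K$ and (1). By \eqref{eq:metric}, the form \eqref{eq:radial} associated with $M'$ is a constant multiple of $\int_K(|\nabla\psi|^2-2k\psi^2)$ on invariant functions. This gives (2).
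\end{proof}

\section{$\lambda$-hypersurfaces around a minimal submanifold}

\noindent
Let $K$ be a closed connected embedded submanifold of dimension $k\geq1$. We treat two cases at the same time.
\begin{enumerate}
\item[(a)] The ambient space is $\R^{n+1}$, and $K$ is minimal in the centered sphere of radius $\sqrt k$. Areas and volumes carry the weight $e^{-|X|^2/2}$. We put $\kappa_0=1$ and $c_0=0$.
\item[(b)] The ambient space is the unit sphere $S^{n+1}$, and $K$ is minimal in it. There is no weight. We put $\kappa_0=k$ and $c_0=1$.
\end{enumerate}
Assume that the codimension $q=n+1-k$ is at least $2$. On the normal bundle of $K$ in the ambient space, define
$$
\cP(\eta,\eta')=\langle A_\eta,A_{\eta'}\rangle+\kappa_0\langle\eta,\eta'\rangle,\qquad J=-\Delta^\perp-\cP,
$$
where $A$ now denotes the shape operator of $K$. Thus $J$ is the Jacobi operator of the area under consideration.

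\begin{proposition}\label{prop:tube}
Suppose that $K$ is invariant under a compact group $G$ of orthogonal transformations, and that $J$ is injective on $G$-invariant normal fields. Then, for all $\lambda>0$ outside a set of finite measure, there is an embedded hypersurface diffeomorphic to the unit normal bundle of $K$ which satisfies \eqref{eq:lambda} in case {\rm(a)}, and $H=\lambda$ in case {\rm(b)}.
\end{proposition}

\begin{proof}
All functions and sections below are $G$-invariant. Put $\lambda=(q-1)/\e$.

\vskip1mm\noindent
{\it Step 1. The equation.} To a normal vector $\eta$ at $x\in K$ we assign the point
$$
x+\e\eta\quad\text{in case (a)},\qquad
\frac{(1-\e^2|\eta|^2/4)\,x+\e\eta}{1+\e^2|\eta|^2/4}\quad\text{in case (b)}.
$$
In these coordinates the ambient metric is $h_{\e\eta}(dx,dx)+\e^2\varrho^2|D\eta|^2$. Here $D$ is the normal connection, $\varrho=(1+c_0\e^2|\eta|^2/4)^{-1}$, and
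$$
h_{\e\eta}(v,v)=\varrho^2\bigl|(1-c_0\e^2|\eta|^2/4)v-\e A_\eta v\bigr|^2.
$$
Let $\Theta$ be the volume density of $h_{\e\eta}$ times the weight, normalized to be $1$ on $K$. We have $\operatorname{tr}A_\eta=-\langle x,\eta\rangle$ in case (a) and $\operatorname{tr}A_\eta=0$ in case (b). In both cases it follows that
\begin{equation}\label{eq:Theta}
\Theta=1-\tfrac12\e^2\cP(\eta,\eta)+O(\e^3).
\end{equation}

Let $B$ be the unit normal bundle, with points $(x,\theta)$. We write $\nabla^V$ and $\nabla^H$ for the vertical and horizontal gradients on $B$. For a small normal field $\xi$ on $K$ and a small function $w$ on $B$, consider the hypersurface
\begin{equation}\label{eq:tube}
\eta=\xi(x)+(1+w(x,\theta))\,\theta.
\end{equation}
For small $\e$ it is embedded and diffeomorphic to $B$. Let $\mathbf n$ be the outward Euclidean unit normal of its slice over $x$. Let $V=\langle D\xi+\theta\,\nabla^Hw,\mathbf n\rangle$ be the horizontal $1$-form giving the normal velocity of the slices. Up to a constant factor, the area minus $\lambda$ times the enclosed volume is
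$$
\begin{aligned}
\cA(\xi,w)=\int_B\Bigl[\,&\Theta\varrho^{q-1}\sqrt{1+\e^2\varrho^2|V|^2_{h_{\e\eta}}}\;(1+w)^{q-2}\sqrt{(1+w)^2+|\nabla^Vw|^2}\\
&-(q-1)\int_0^{1+w}(\Theta\varrho^q)(\xi+t\theta)\,t^{q-1}dt\Bigr].
\end{aligned}
$$
By \eqref{eq:Theta},
\begin{equation}\label{eq:split}
\cA(\xi,w)=\cA_0(w)+\e^2\cA_2(\e,\xi,w),
\end{equation}
where $\cA_2$ is a first order functional that is analytic in $\e$ near $0$.

Let $\cE=\cE_0(w)+\e^2\cE_2(\e,\xi,w)$ be the Euler--Lagrange operator with respect to $w$. Variations of $w$ are transversal to \eqref{eq:tube}, so by \eqref{eq:functional} it suffices to solve $\cE=0$. Differentiating the formula for $\cA$ gives
\begin{align}
\cE_0(w)&=L_0w+O(w^2),\qquad L_0=-\Delta^V-(q-1),\label{eq:E0}\\
\cE_2(0,\xi,0)&=\langle J\xi,\theta\rangle-\cP(\theta,\theta)-\tfrac14c_0(q-1)+O(\xi^2),\label{eq:E2}
\end{align}
where the remainders are at least quadratic in the unknown and its derivatives. In \eqref{eq:E2}, the term $\frac12|V|^2$ contributes $-\langle\Delta^\perp\xi,\theta\rangle+O(\xi^2)$. The factor $\Theta$ contributes $-\cP(\xi+\theta,\theta)$, and $\varrho$ contributes $\frac14c_0(q-1)(|\xi|^2-1)$.

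The kernel of $L_0$ consists of the fiberwise first harmonics $\langle\zeta(x),\theta\rangle$, where $\zeta$ is a normal field. From now on, $\phi$ denotes a function orthogonal to the first harmonics on each fiber. The operator $L_0$ is invertible on smooth functions of this kind.

\vskip1mm\noindent
{\it Step 2. Approximate solutions.} Put $w=\e^2\tilde w$. The expression $\e^{-2}\cE$ is then regular at $\e=0$, where it equals $L_0\tilde w+\cE_2(0,\xi,0)$. Since $\cE_2(0,0,0)$ is even in $\theta$, this limit vanishes at some point $(0,\tilde w_0)$. Its linearization there is
$$
(\zeta,\phi)\mapsto\langle J\zeta,\theta\rangle+L_0\phi.
$$
As $J$ is invertible, this map is onto the smooth invariant functions. Solving order by order, we obtain for any $j_0$ polynomials $\xi_\e$ and $w_\e$ in $\e$, with smooth coefficients, such that
\begin{equation}\label{eq:approx}
\xi_\e=O(\e),\qquad w_\e=O(\e^2),\qquad\cE(\xi_\e,w_\e)=O(\e^{j_0})\quad\text{in }C^\infty.
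\end{equation}
We fix $j_0$ as required by Lemma \ref{lem:newton} for $p=n+5$.

\vskip1mm\noindent
{\it Step 3. The spectrum.} Let $L_\e$ be the linearization of $\cE$ in $w$ at $(\xi_\e,w_\e)$. Put
$$
T_\e\zeta=\frac{\langle\zeta,\mathbf n\rangle}{\langle\theta,\mathbf n\rangle}=\langle\zeta,\theta+O(\e^2)\rangle.
$$
For small $\e$, the map $(\zeta,\phi)\mapsto\psi=\e^{-1}T_\e\zeta+\phi$ is an isomorphism onto the invariant functions, both in $L^2$ and in $H^1$. Its norm in $L^2$ is at most $C/\e$. We apply Lemma \ref{lem:gap} to the form $Q_\e=\int_B\psi L_\e\psi$ on the space of pairs $(\zeta,\phi)$, with
$$
\begin{gathered}
\fa=\frac{|S^{q-1}|}{q}\int_K\langle J\zeta,\zeta\rangle+\int_B\phi L_0\phi,\qquad\fb=\int_B|\nabla^H\phi|^2,\\
\|(\zeta,\phi)\|_0^2=\|\zeta\|_{H^1}^2+\int_B(\phi^2+|\nabla^V\phi|^2).
\end{gathered}
$$
Let $\sigma$ act on $\zeta$ by the sign of $J$. Let it act on $\phi$ by the sign of $L_0$, that is, by reversing the fiberwise mean. Then \eqref{eq:sign} holds. The map $\sigma$ preserves $\fb$, since parallel transport acts on the fibers by rotations.

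It remains to check \eqref{eq:R}. The coefficients occurring below are analytic in $\e$, so each error bound also holds after applying $\e\partial_\e$. By \eqref{eq:split} and \eqref{eq:approx},
\begin{equation}\label{eq:phiphi}
\int_B\phi L_\e\phi=\int_B\phi L_0\phi+\e^2\int_B|\nabla^H\phi|^2+O(\e)\|(0,\phi)\|_\e^2.
\end{equation}

The variation $\zeta$ of $\xi$ and the variation $T_\e\zeta$ of $w$ move \eqref{eq:tube} with the same normal velocity. They differ by a tangent field that depends pointwise linearly on $\zeta$. Moreover, $\cE$ is the weighted mean curvature minus $\lambda$, multiplied by $\e\Theta\varrho^q(1+w)^{q-1}$. The two resulting variations of $\cE$ therefore differ only by terms containing $\cE$ or $\nabla\cE$ as a factor, and these are $O(\e^{j_0})|\zeta|$. Since $\cA_0$ does not involve $\xi$, we obtain, for every function $\psi'$,
$$
\int_B\psi'L_\e T_\e\zeta=\e^2\beta_\e(\zeta,\psi')+O(\e^{j_0})\|\zeta\|_{L^2}\|\psi'\|_{L^2},
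$$
where $\beta_\e$ is the mixed second variation of $\cA_2$ at $(\xi_\e,w_\e)$. By \eqref{eq:E2},
$$
\beta_\e(\zeta,\psi')=\int_B\langle J\zeta,\theta\rangle\psi'+O(\e)\|\zeta\|_{H^1}\|\psi'\|_{H^1}.
$$
The integral on the right vanishes when $\psi'=\phi$. Hence
$$
\begin{aligned}
\e^{-2}\int_BT_\e\zeta\,L_\e T_\e\zeta&=\frac{|S^{q-1}|}{q}\int_K\langle J\zeta,\zeta\rangle+O(\e)\|\zeta\|_{H^1}^2,\\
\e^{-1}\int_B\phi\,L_\e T_\e\zeta&=O(\e^2)\|\zeta\|_{H^1}\|\phi\|_{H^1}=O(\e)\|(\zeta,\phi)\|_\e^2.
\end{aligned}
$$
Together with \eqref{eq:phiphi}, this proves \eqref{eq:R} for small $\e$.

\vskip1mm\noindent
{\it Step 4. The exact solution.} On each sufficiently small dyadic interval $[\e_1,2\e_1]$, use Lemma \ref{lem:gap} with $\tau=\e_1^{n+2}$. The excluded values of $\e$ have measure at most $C\e_1^3$, so the excluded values of $\lambda=(q-1)/\e$ have measure at most $C\e_1$. The sum over all these intervals is finite.

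Let $\e$ be one of the remaining values, and suppose that $L_\e\psi=\mu\psi$ with $\psi\neq0$. The corresponding pair satisfies
$$
|Q_\e((\zeta,\phi),(\zeta',\phi'))|\leq C\e^{-2}|\mu|\,\|(\zeta,\phi)\|_{L^2}\|(\zeta',\phi')\|_{L^2}
$$
for all $(\zeta',\phi')$. Thus $|\mu|\geq c\e^2\tau>\e^{n+5}$ for small $\e$. By Lemma \ref{lem:newton}, for all sufficiently small values of $\e$ that were not excluded, there is a smooth $w$ near $w_\e$ with $\cE(\xi_\e,w)=0$. This completes the proof.
\end{proof}

\section{Proof of the theorems}

\noindent
If $M$ is a point, round spheres give all the assertions. So let $m=\dim M\geq1$, and let $K\subset S(E)$ be given by Proposition \ref{prop:core}.

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
The submanifold $K$ is embedded, minimal and diffeomorphic to $M\times\Pi$. By Remark \ref{rem:shrinker}, $\sqrt k\,K$ is a self-shrinker in $E$.
\end{proof}

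\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider $K'=\sqrt k\,K$ in $E=\R^{n+1}$. Its normal bundle is the parallel orthogonal sum of its normal bundle in the sphere of radius $\sqrt k$ and the radial line. The shape operator of the outward radial unit vector is $-I/\sqrt k$, and the shape operators of the first summand are traceless. So $\cP$ and $J$ respect this splitting.

On the first summand, $J$ is the Jacobi operator of $K'$ in the sphere. It is injective on invariant fields by Proposition \ref{prop:core}(1). On the radial line, $J$ acts as
$$
-\Delta_{K'}-2=k^{-1}(-\Delta_K-2k),
$$
which is injective on invariant functions by Proposition \ref{prop:core}(2). Thus case (a) of Proposition \ref{prop:tube} gives embedded $\lambda$-hypersurfaces for all $\lambda>0$ outside a set of finite measure. Case (b), applied to $K\subset S(E)$, gives the hypersurfaces of constant mean curvature.

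It remains to identify the unit normal bundle. In both cases the rank $q$ of the normal bundle exceeds $k$, by Proposition \ref{prop:core}(3). Let $\nu_M$ be the normal bundle of an embedding of $M$ in $\R^{m+q}$. Since $\Pi$ is stably parallelizable, the normal bundle of $M\times\Pi$ is stably isomorphic to the pull-back of $\nu_M$. As $q>k$, the two bundles are isomorphic.

Our hypersurfaces are therefore diffeomorphic to $\widehat M\times\Pi$, where $\widehat M$ is the unit sphere bundle of $\nu_M$. Its fiber has dimension $q-1\geq k\geq3$. Since $q>m$, it has a section, and it is trivial when $M$ is stably parallelizable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Both $M\times\Pi$ and $\widehat M\times\Pi$ fiber over $M$ with simply connected fiber and with a section. So they have the fundamental group of $M$ and retract onto $M$. Every finitely presented group is the fundamental group of a closed $4$-manifold. Every connected finite complex is a retract of a closed connected manifold, namely the double of a smooth regular neighborhood in a Euclidean space. Applying Theorems \ref{thm:main} and \ref{thm:minimal} to these manifolds proves the corollary.
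\end{proof}

\end{document}
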